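\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exactly solvable hybrid Atlas models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the hybrid Atlas models whose invariant density is exponential in each chamber for all stable drifts. Covariances may depend on names and ranks in any way, and the solvable class that we obtain has $2^n-2$ volatility parameters. For arbitrary rank-based variances we compute the exponent of the invariant law at a triple collision. We then show, for every $n\ge3$, that finite sums of exponentials describe this law for all stable drifts if and only if the variances are linear in the rank. For $n\ge6$, smoothness of the density for a single drift already forces linearity.
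\end{abstract}

\section{Introduction}

The capital distribution curve of an equity market is determined by the gaps between its ranked log-capitalizations. A market model therefore yields a formula for this curve whenever the invariant law of the gaps can be computed. In the hybrid Atlas models of Ichiba, Papathanakos, Banner, Karatzas and Fernholz \cite{IPBKF}, the growth rate and the volatility of a stock depend on its name as well as on its rank. Theorem 2 of that paper gives the invariant density, for every stable drift, as a sum of products of exponentials. It requires that name-based correlations be absent and that the variances be linear in the rank.

In this paper we find how far such a formula extends. Theorem \ref{th:1} allows an arbitrary covariance matrix in each ordering of the stocks. It gives a necessary and sufficient condition for an exponential density in each chamber, together with the density itself. It contains Theorem 2 of \cite{IPBKF}, and it produces solvable models whose volatilities depend on names.

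One may hope that nonlinear variance profiles can be handled with more exponentials. For three stocks with purely rank-based drifts, some of them can. Theorem \ref{th:3} shows that these exceptions disappear in the hybrid model: for every $n\ge3$, only linear profiles give finite sums of exponentials for all stable drifts. One ingredient is Theorem \ref{th:2}, which holds for all rank-based variances and gives the order of the probability that three consecutive stocks are close together.

\subsection*{Relation to extant literature}
For reflected Brownian motions with constant coefficients, Harrison and Williams \cite{HW} characterized exponential invariant densities by their skew-symmetry condition. This condition underlies the explicit laws in \cite{PP,IPBKF}, and their extensions to asymmetric collisions \cite{KPS} and to soft reflection \cite{OO}. The direct half of Theorem \ref{th:1} applies the Harrison--Williams computation in each chamber. The converse needs another argument, because the chambers are coupled and probability may circulate among them. Diffusions whose drift depends on the whole ordering were studied in \cite{JR}.

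The closest result to Theorem \ref{th:3} is due to Dieker and Moriarty \cite{DM}. They proved that reflected Brownian motion in a planar wedge has a sum-of-exponentials density, for generic drifts, exactly when the parameter $\alpha$ of Varadhan and Williams \cite{VW} is a nonpositive integer. We borrow their description of the exponents by rotations and reflections, which builds on work of Foschini. Later exact results, such as \cite{FR,FIKR} and those surveyed in \cite{F}, also concern two gaps and a constant drift. We know of no earlier classification for $n\ge4$, or in the presence of name-based drifts.

For the planar driftless process, the exponent in Theorem \ref{th:2} can be read from Williams's invariant measure \cite{W}. Our proof uses the harmonic function of \cite{VW}. The sign of $\alpha$ is known to govern the occurrence of triple collisions \cite{IK,S}.

\subsection*{Preview}
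Section \ref{s:model} sets up the model. Section \ref{s:inv} identifies the solvable covariances, Section \ref{s:triple} treats triple collisions, and Section \ref{s:sums} treats finite sums of exponentials. Three auxiliary lemmas are proved in the Appendix.

\subsection*{Notation}
We take $n\ge3$ and $\Pi:=\{y\in\R^n:\sum_i y_i=0\}$. The chamber of a permutation $p$ is $\{y_{p(1)}>\dots>y_{p(n)}\}$. On it we use the gap coordinates $z_k:=y_{p(k)}-y_{p(k+1)}$, $1\le k<n$. We write $S_k=S_k(p):=\{p(1),\dots,p(k)\}$ and $\tau_k:=(k\ \,k+1)$. The chambers $p$ and $p\tau_k$ share the wall $z_k=0$, and $S_j(p\tau_k)=S_j(p)$ for $j\ne k$.

The letter $S$ denotes a nonempty proper set of names, and $\Omega_S$ is the region where $S_{|S|}=S$. The $(n-1)\times(n-1)$ matrix $R$ has $R_{kk}=1$, $R_{k,k\pm1}=-1/2$, and zeros elsewhere. We put $D_k:=\sum_lR_{kl}\,\partial/\partial z_l$.

\section{Model}\label{s:model}

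While the vector $Y$ of log-capitalizations is in chamber $p$, its coordinate $Y_{p(k)}$ has drift $g_k+\gamma_{p(k)}$, and $Y$ has a constant positive definite covariance matrix $a_p$. A common drift plays no role, so we assume $\sum g_k+\sum\gamma_i=0$. The drift $(g,\gamma)$ is called \emph{stable} if
\begin{equation}\label{e:F}
F(S):=-\sum_{k\le|S|}g_k-\sum_{i\in S}\gamma_i>0\qquad\text{for every }S.
\end{equation}
This is the stability condition of \cite{IPBKF}. The covariances considered there are
\begin{equation}\label{e:source}
a_p=\mathfrak s_p\mathfrak s_p',\qquad
\mathfrak s_p=\operatorname{diag}\big(\sigma_{p^{-1}(1)},\dots,\sigma_{p^{-1}(n)}\big)+\rho,
\end{equation}
where $\sigma_k>0$ and $x'\mathfrak s_px>0$ for $x\ne0$.

Let $L$ be the generator of the projection of $Y$ on $\Pi$. Let $A=A(p)$ be the covariance matrix of the gaps in chamber $p$, and put $F_p:=(F(S_k))_{k<n}$. In that chamber the gaps have drift $-2RF_p$, and so
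\begin{equation}\label{e:L}
Lf=\frac12\sum_{k,l}A_{kl}\,\partial_k\partial_lf-2\sum_kF(S_k)D_kf,
\qquad
D_kf=\frac12\Big(\frac{\partial f}{\partial y_{p(k)}}-\frac{\partial f}{\partial y_{p(k+1)}}\Big).
\end{equation}
We use the following known facts.

\begin{prop}\label{p:1}
The martingale problem for $L$ is well posed. For a stable drift there is a unique invariant probability measure $\nu$ on $\Pi$. It is absolutely continuous, and it is the only probability measure with $\int Lf\,d\nu=0$ for all $f\in C_c^\infty(\Pi)$.
\end{prop}

Well-posedness is the theorem of Bass and Pardoux \cite{BP}. Existence and uniqueness of $\nu$ is Theorem 1 of \cite{IPBKF}, whose proof uses only that the covariances are bounded and uniformly elliptic. Absolute continuity follows from Krylov's estimate \cite{K}. Finally, a probability solution of the forward equation with bounded measurable coefficients is the flow of marginals of a solution of the martingale problem \cite[Theorem 2.6]{Fig}; this gives the last assertion.

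By mollification and truncation, $\int Lf\,d\nu=0$ extends to every locally $C^{1,1}$ function that is $\nu$-integrable along with its first two derivatives. We write $\wp_p(z)$ for the density of $\nu$ in chamber $p$ with respect to $dz$. The invariant density of the gaps is $\wp:=\sum_p\wp_p$.

\begin{lemma}\label{l:ball}
For every $y\in\Pi$ there are $c,M>0$ such that $\nu(B_r(y))\ge cr^M$ for $0<r\le1$.
\end{lemma}

\begin{lemma}\label{l:tail}
There is a constant $C$, depending only on the covariances, with the following property. For every stable drift, every $S$ and every $\theta>CF(S)$, we have $\int_{\Omega_S}e^{\theta z_{|S|}}\,d\nu=\infty$.
\end{lemma}

A \emph{finite sum of exponentials} is a function $\sum_{\lambda\in\Lambda}c_\lambda e^{-\langle\lambda,z\rangle}$ with $\Lambda\subset\mathbb C^{n-1}$ finite and $c_\lambda\in\mathbb C\setminus\{0\}$. Set
\[
E_p(\lambda):=\tfrac12\lambda'A\lambda-2\lambda'RF_p,\qquad
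J_{p,k}(\lambda):=\frac{(A\lambda-2RF_p)_k}{A_{kk}}-\frac12(R\lambda)_k .
\]
If $E_p(\lambda)=0$, let $T_k\lambda$ be obtained by replacing $\lambda_k$ with the other root of this quadratic equation in $\lambda_k$. Since $(A\lambda-2RF_p)_k=\frac12A_{kk}(\lambda-T_k\lambda)_k$, we have
\begin{equation}\label{e:JT}
J_{p,k}(\lambda)=-\tfrac12(RT_k\lambda)_k .
\end{equation}

\begin{lemma}\label{l:wall}
Suppose that each $\wp_p$ is a finite sum of exponentials, with exponents $\Lambda_p$ and coefficients $c_{p,\lambda}$. Then every $\lambda\in\Lambda_p$ satisfies $E_p(\lambda)=0$ and $\Re\lambda_k>0$ for all $k$. Moreover, for $p'=p\tau_k$,
\begin{equation}\label{e:wall}
A_{kk}(p)\sum_\lambda c_{p,\lambda}=A_{kk}(p')\sum_\lambda c_{p',\lambda},\qquad
\sum_{q\in\{p,p'\}}A_{kk}(q)\sum_\lambda c_{q,\lambda}J_{q,k}(\lambda)=0 ,
\end{equation}
where the sums run over the exponents with any prescribed value of $(\lambda_j)_{j\ne k}$.
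\end{lemma}

\section{Invariant measure}\label{s:inv}

\subsection{The solvable covariances}

\begin{theorem}\label{th:1}
For an arbitrary family $(a_p)$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every stable drift, each $\wp_p$ is a single exponential.
\item[(ii)] For every stable drift with $\gamma=0$, each $\wp_p$ is a single exponential.
\item[(iii)] There is a positive set function $d$ such that
\begin{equation}\label{e:skew}
A_{kl}(p)=\tfrac12R_{kl}\big(d(S_k)+d(S_l)\big)\qquad\text{for all }p,k,l .
\end{equation}
\end{enumerate}
In this case
\begin{equation}\label{e:density}
\wp_p(z)=\mathrm{const}\cdot\prod_{k=1}^{n-1}\frac1{d(S_k)}\exp\Big(-\frac{4F(S_k)}{d(S_k)}\,z_k\Big),
\end{equation}
with a constant independent of $p$. In particular, the long-term occupation time of chamber $p$ is proportional to $\prod_kF(S_k)^{-1}$, whatever $d$ may be.
\end{theorem}

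Theorem 2 of \cite{IPBKF} is the case $d(S)=\sigma_{|S|}^2+\sigma_{|S|+1}^2$ with $\sigma_k^2$ linear in $k$.

\begin{proof}
Assume (iii). Write $d_k=d(S_k)$ and $\lambda_k=4F(S_k)/d_k$. By \eqref{e:L} and \eqref{e:skew},
\[
e^{-\langle\lambda,z\rangle}Lf=\sum_k\frac{d_k}2\,\partial_k\big(e^{-\langle\lambda,z\rangle}D_kf\big).
\]
For $f\in C_c^\infty(\Pi)$, the integral of $Lf$ against the product in \eqref{e:density} over chamber $p$ is therefore
\[
-\frac12\sum_k\int_{\{z_k=0\}}D_kf\,\prod_{j\ne k}\frac{e^{-\lambda_jz_j}}{d_j}\,dz_j .
\]
On passing from $p$ to $p\tau_k$, the product in the $k$th term is unchanged and $D_kf$ changes sign. The sum over $p$ thus vanishes. Proposition \ref{p:1} gives \eqref{e:density} and (i), and (i) implies (ii).

Assume (ii). When $\gamma=0$ we have $F(S)=f_{|S|}$, where $f\in(0,\infty)^{n-1}$ is arbitrary. Let $\wp_p=c_pe^{-\langle\lambda_p,z\rangle}$; here $c_p>0$ by Lemma \ref{l:ball}. The first equation in \eqref{e:wall} shows that $\lambda_{p,j}$ is unchanged by $\tau_k$ for $k\ne j$. Hence $\lambda_{p,j}=\lambda(S_j)$ for a set function $\lambda$. Lemma \ref{l:tail} gives
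\begin{equation}\label{e:bound}
0\le\lambda(S)\le Cf_{|S|}.
\end{equation}
In chamber $p$ put
\[
d_k:=A_{kk},\qquad K_{kl}:=A_{kl}-\tfrac12R_{kl}(d_k+d_l),\qquad \omega_k:=\tfrac12d_k\lambda_k-2f_k .
\]
Note that $K_{kk}=0$. The equations of Lemma \ref{l:wall} become
\begin{equation}\label{e:IW}
\lambda'R\omega+\tfrac12\lambda'K\lambda=0,\qquad
\sum_{q\in\{p,p\tau_l\}}\frac{(K\lambda+R\omega)_l}{d_l}\,(q)=0\quad\text{for all }l.
\end{equation}
By compactness, the system \eqref{e:bound}--\eqref{e:IW} has a solution for every $f\in[0,\infty)^{n-1}$.

\emph{Step 1.} Take $f=e_k$, so that $\lambda_j=\omega_j=0$ for $j\ne k$. The first equation in \eqref{e:IW} reads $\lambda_k\omega_k=0$, so $\omega_k\in\{0,-2\}$ in every chamber. The second equation with $l=k$ then forces $\omega_k=0$. Thus $d_k=4/\lambda(S_k)$ depends only on $S_k$, and we call it $d(S_k)$. The second equation with $l\ne k$ says that $\kappa:=K_{kl}/(d_kd_l)$ changes sign under $\tau_l$. By symmetry it also changes sign under $\tau_k$. It remains to show that $\kappa=0$.

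\emph{Step 2.} Take $f=e_k+te_l$ and let $t\downarrow0$. By Step 1, $\lambda_k\to4/d_k$. By \eqref{e:bound}, along a subsequence $d_l\lambda_l/t$ converges to some $m=m(S_l)\ge0$. Then $\omega_l/t\to m/2-2$. The first equation in \eqref{e:IW} is
\[
\lambda_k(\omega_k+R_{kl}\omega_l+K_{kl}\lambda_l)+\lambda_l(\omega_l+R_{kl}\omega_k)=0,
\]
and it gives
\[
\omega_k/t\longrightarrow\bar\omega:=R_{kl}(2-m/2)-\kappa d_km .
\]
In the second equation the two terms $K_{kl}\lambda_k/d_l=\kappa d_k\lambda_k$ cancel. Dividing the rest by $t$ yields
\[
\sum_{q\in\{p,p\tau_l\}}\frac{m/2-2+R_{kl}\bar\omega}{d_l}\,(q)=0 .
\]
If $m$ vanished in both chambers, both numerators would equal $2R_{kl}^2-2<0$. Hence
\begin{equation}\label{e:mpos}
m(p)+m(p\tau_l)>0 .
\end{equation}
Since $\bar\omega$ depends only on $S_k$, it is invariant under $\tau_l$. With $\kappa=\kappa(p)$, this means
\begin{equation}\label{e:mm}
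(R_{kl}/2+\kappa d_k)\,m(p)=(R_{kl}/2-\kappa d_k)\,m(p\tau_l).
\end{equation}

If $|k-l|\ge2$, then \eqref{e:mpos} and \eqref{e:mm} give $\kappa=0$. Let $|k-l|=1$ and suppose $\kappa\ne0$. Replacing $p$ by $p\tau_l$ if necessary, we may take $\kappa(p)>0$. Then \eqref{e:mm} gives
\[
m(p\tau_l\tau_k)=m(p\tau_l)\le m(p)/(1+4\kappa d_k).
\]
Also $\kappa(p\tau_l\tau_k)=\kappa(p)$, so the inequality can be iterated. As $(\tau_l\tau_k)^3$ is the identity, we get $m(p)=m(p\tau_l)=0$. This contradicts \eqref{e:mpos}.
\end{proof}

\begin{example}
Give each name a real parameter $c_i$, and put $d_k:=c+\sum_{j\le k}c_{p(j)}$ for $0\le k\le n$. In chamber $p$, let stock $p(k)$ have variance $(d_{k-1}+d_k)/4$. For $j<k$, let stocks $p(j)$ and $p(k)$ have covariance $(c_{p(k)}-c_{p(j)})/8$. These matrices are positive definite when $c$ is large, and \eqref{e:skew} holds with $d(S)=c+\sum_{i\in S}c_i$. The variance of a stock changes by $c_j/2$ whenever stock $j$ overtakes it. Equal $c_i$ give the linear profiles of \cite{IPBKF}.
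\end{example}

\subsection{Name-based correlations}

\begin{cor}
For the covariances \eqref{e:source}, the conditions of Theorem \ref{th:1} hold if and only if one of the following is true:
\begin{enumerate}
\item[(a)] all the $\sigma_k$ are equal, and all the differences $Y_i-Y_j$, $i\ne j$, have the same variance rate;
\item[(b)] $\rho_{ij}=x\mathbf 1_{\{i=j\}}+r_j$ for some $x,r_1,\dots,r_n$, and $(\sigma_k+x)^2$ is linear in $k$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases the gaps have the covariances of a model with $\rho=0$ and linear variances, so \eqref{e:skew} holds.

Conversely, assume \eqref{e:skew}. Let $\rho_i$ be the $i$th row of $\rho$, and put $x_{ij}:=\rho_{ii}-\rho_{ji}$. When $i$ and $j$ have ranks $k$ and $l$, the variance rate of $Y_i-Y_j$ is
\[
Q_{kl}(i,j)=\sigma_k^2+\sigma_l^2+2\sigma_kx_{ij}+2\sigma_lx_{ji}+\|\rho_i-\rho_j\|^2 .
\]
Place three names $i,j,h$ in the ranks $k,k+1,k+2$, in various orders, below a fixed set $B$. By \eqref{e:skew},
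\[
Q_{k,k+1}(i,j)=d(B\cup\{i\}),\qquad Q_{k+1,k+2}(i,j)=d(B\cup\{i,h\}),
\]
and $Q_{k,k+2}(i,j)$ is the average of these two numbers. If the $\sigma_k$ are all equal, the first identity shows that the symmetric function $Q(i,j)$ does not depend on $j$. This is (a).

In general, the averaging property reads
\begin{equation}\label{e:x}
\sigma_k^2+\sigma_{k+2}^2-2\sigma_{k+1}^2+2(\sigma_k-\sigma_{k+1})x_{ij}+2(\sigma_{k+2}-\sigma_{k+1})x_{ji}=0 .
\end{equation}
Choose $k$ such that $\sigma_k,\sigma_{k+1},\sigma_{k+2}$ are not all equal. If $\sigma_k=\sigma_{k+2}$, then \eqref{e:x} gives $\sigma_k+\sigma_{k+1}+x_{ij}+x_{ji}=0$. This is impossible, as the left side is $(e_i-e_j)'\mathfrak s_p(e_i-e_j)$ for a suitable $p$. So $\sigma_k\ne\sigma_{k+2}$, and exchanging $i$ and $j$ in \eqref{e:x} gives $x_{ij}=x_{ji}$.

The second differences of $\sigma$ and $\sigma^2$ at this triple cannot both vanish. Hence \eqref{e:x} determines a common value $x$ of all the $x_{ij}$. Now \eqref{e:x}, for every $k$, gives (b).
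\end{proof}

\section{Triple collisions}\label{s:triple}

From now on we take \eqref{e:source} with $\rho=0$, and write $s_k:=\sigma_k^2$. Fix $k\le n-2$ and put
\[
u:=s_k/s_{k+1},\qquad v:=s_{k+2}/s_{k+1},\qquad\Delta:=u+v+uv .
\]
Define $\xi,\delta_1,\delta_2\in(0,\pi)$ and $\alpha=\alpha_k$ by
\begin{equation}\label{e:angles}
\cot\xi=\frac1{\sqrt\Delta},\qquad\cot\delta_1=\frac{1-u}{2\sqrt\Delta},\qquad
\cot\delta_2=\frac{1-v}{2\sqrt\Delta},\qquad\alpha=\frac{\delta_1+\delta_2-\pi}\xi .
\end{equation}
We have $\alpha\xi\in(-\pi,\pi)$, and $e^{\ii\alpha\xi}$ is a positive multiple of $5(u+v)+3uv-1+2\ii\sqrt\Delta\,(u+v-2)$. Multiplying by $1\mp\ii\sqrt\Delta$, we see that $\sin(\alpha-1)\xi<0$ and that $\sin(\alpha+1)\xi$ has the sign of $7(u+v)+3uv-5$. Consequently
\begin{equation}\label{e:alpha}
\alpha<1,\qquad\operatorname{sign}\alpha=\operatorname{sign}(u+v-2),\qquad
\alpha\le-1\ \Longrightarrow\ u+v<5/7 .
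\end{equation}

The linear change of variables
\begin{equation}\label{e:zeta}
\zeta:=\sqrt{1+u}\;z_{k+1}+\sqrt{1+v}\;e^{\ii\xi}z_k
\end{equation}
maps the quadrant onto the wedge $0\le\arg\zeta\le\xi$. It makes the covariance of $(z_k,z_{k+1})$ isotropic, with rate $s_{k+1}\Delta$. The wall $z_k=0$ becomes the ray $\arg\zeta=0$. The directions $(1,-\frac12)$ and $(-\frac12,1)$ of $D_k$ and $D_{k+1}$ become positive multiples of $e^{\ii\delta_1}$ and $e^{\ii(\xi-\delta_2)}$.

Let $\hat z\in[0,\infty)^{n-3}$ be the gap vector of the $n-2$ points obtained when the stocks of ranks $k,k+1,k+2$ are replaced by their average. For $n=3$, conditions on $\hat z$ are void.

\begin{theorem}\label{th:2}
Let the variances $s_j>0$ and the stable drift be arbitrary. For every nonempty open set $U$ with compact closure in $(0,\infty)^{n-3}$, there are $c,C>0$ such that for all small $r>0$,
\[
c\,r^{2-\alpha_k}\le\nu\big(z_k+z_{k+1}\le r,\ \hat z\in U\big)\le C\,r^{2-\alpha_k}.
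\]
\end{theorem}

\begin{proof}
With $\phi=\arg\zeta$, set
\[
N:=|\zeta|\,\big(\sin(\delta_1-\alpha\phi)\big)^{1/\alpha}\quad(\alpha\ne0),\qquad
N:=|\zeta|\,e^{-\phi\cot\delta_1}\quad(\alpha=0).
\]
The argument of the sine lies between $\delta_1$ and $\pi-\delta_2$. So $N$ is smooth away from the vertex, homogeneous of degree one, and comparable to $z_k+z_{k+1}$.

The function $N^\alpha=-\Im(e^{-\ii\delta_1}\zeta^\alpha)$, or $\log N$ if $\alpha=0$, is harmonic in $\zeta$. Differentiation shows that $D_jN=0$ on $\{z_j=0\}$ for $j=k,k+1$. Put $\Gamma:=\nabla N'A\nabla N$, which lies between two positive constants. Harmonicity gives $\sum A_{jl}\partial_j\partial_lN=(1-\alpha)\Gamma/N$.

Let $\chi\ge0$ be smooth with compact support in $(0,\infty)^{n-3}$. Choose $r_0$ so small that all gaps other than $z_k,z_{k+1}$ are positive when $N\le r_0$ and $\hat z\in\operatorname{supp}\chi$. For $\varphi\in C_c^\infty(0,r_0)$, put $\psi(r):=-\int_r^\infty\varphi$ and $f:=\chi(\hat z)\psi(N)$.

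The normal derivatives of $f$ vanish on both walls, and $\psi$ is constant near $0$. Hence $f$ is a compactly supported $C^{1,1}$ function on $\Pi$. We have
\[
Lf=\tfrac12\chi\Gamma\,\big(\varphi'(N)+(1-\alpha)\varphi(N)/N\big)+G_1\varphi(N)+G_0\psi(N),
\]
where $G_0,G_1$ are bounded, independent of $\varphi$, and vanish for $\hat z\notin\operatorname{supp}\chi$.

Let $m,m_1,m_0$ be the images under $N$ of the measures $\chi\Gamma\,d\nu$, $G_1\,d\nu$, $G_0\,d\nu$. Put $Q(r):=m_0((0,r])$. The identity $\int Lf\,d\nu=0$ says that
\[
(r^{\alpha-1}m)'=2r^{\alpha-1}(m_1-Q)
\]
in the sense of distributions on $(0,r_0)$. Therefore $m(dr)=r^{1-\alpha}h_\chi(r)\,dr$, where $h_\chi$ is locally of bounded variation.

Call $\beta\ge0$ \emph{admissible} on an open set $V$ if $\nu(N\le r,\ \hat z\in K)=O(r^\beta)$ for every compact $K\subset V$. If this holds and $\operatorname{supp}\chi\subset V$, the variation of $h_\chi$ on $[r,2r]$ is $O(r^{\alpha-1+\beta})$. Summing over dyadic intervals and integrating, we obtain
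\begin{equation}\label{e:boot}
m((0,r])=\begin{cases}
O(r^{\beta+1}),&\beta<1-\alpha,\\[3pt]
\dfrac{h_\chi(0+)}{2-\alpha}\,r^{2-\alpha}+O(r^{\beta+1}),&\beta>1-\alpha,
\end{cases}
\end{equation}
where in the second case the limit $h_\chi(0+)$ exists and is finite.

Start with $\beta=0$ on $(0,\infty)^{n-3}$ and iterate, lowering $\beta$ slightly if it equals $1-\alpha$. After finitely many steps we find that $2-\alpha$ is admissible. This is the upper bound.

For the lower bound, take $\chi\not\equiv0$ supported in $U$, and suppose $h_\chi(0+)=0$. By domination, $h_{\tilde\chi}(0+)=0$ for every $\tilde\chi$ supported in $V:=\{\chi>0\}$. Then \eqref{e:boot} shows that every $\beta$ is admissible on $V$. This contradicts Lemma \ref{l:ball} at a point with $N=0$ and $\hat z\in V$. Hence $h_\chi(0+)>0$, and \eqref{e:boot} gives the lower bound.
\end{proof}

\begin{cor}\label{c:int}
If $\wp$ extends to a $C^\infty$ function on $[0,\infty)^{n-1}$, then $\alpha_k\in\{0,-1,-2,\dots\}$ for every $k$.
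\end{cor}

\begin{proof}
Use $(z_k,z_{k+1},\hat z)$ as coordinates and rescale the first two by $r$. The probability in Theorem \ref{th:2} is then $r^2$ times a function of $r$ that is smooth up to $r=0$. By Taylor's formula, $-\alpha_k$ is a nonnegative integer.
\end{proof}

\section{Sums of exponentials}\label{s:sums}

\begin{theorem}\label{th:3}
Let $n\ge3$ and $\rho=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The variances $\sigma_k^2$ are linear in $k$.
\item[(ii)] For every stable drift, each $\wp_p$ is a finite sum of exponentials.
\item[(iii)] For some stable drift, $\wp$ is bounded above and away from zero on bounded sets.
\end{enumerate}
If $n\ge6$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] For some stable drift, $\wp$ extends to a $C^\infty$ function on $[0,\infty)^{n-1}$.
\end{enumerate}
\end{theorem}

Condition (iii) covers every finite mixture of products of exponentials. Condition (iv) covers every finite sum of exponentials, even with polynomial coefficients. By Theorem \ref{th:1}, (i) implies the other three conditions. The rest of this section proves the converses.

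\subsection{A single drift}
Under (iii), Theorem \ref{th:2} gives $\alpha_k=0$ for all $k$. By \eqref{e:alpha}, this is (i).

Assume (iv) and suppose that (i) fails. By Corollary \ref{c:int} and \eqref{e:alpha}, the sequence $(s_k)$ is concave, and wherever its second difference is nonzero we have $s_{j-1}+s_{j+1}<\frac57s_j$. Such a $j$ is a strict local maximum, so there is only one. The sequence is thus linear on both sides of $j$.

Put $a=j-1$ and $b=n-j$. From $s_1,s_n>0$ we get $s_{j-1}/s_j>1-1/a$ and $s_{j+1}/s_j>1-1/b$. Hence $1/a+1/b>9/7$. One of $a,b$ therefore equals $1$ and the other is at most $3$, so $n=a+b+1\le5$. This proves that (iv) implies (i) for $n\ge6$.

\subsection{Reduction to three stocks}
Given $S$ with $|S|=k$, let $\eta(y)$ be the average of the $y_i$ over $S$ minus their average over $S^c$. Let $x(y)$ be obtained by centering $y$ separately on $S$ and on $S^c$. On $\Omega_S$ we have
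\[
z_k=\eta-\sum_{j\ne k}t_jz_j,\qquad t_j:=\frac jk\ \ (j<k),\qquad t_j:=\frac{n-j}{n-k}\ \ (j>k).
\]
In this region $\eta$ has the constant drift $-b_kF(S)$ and the constant variance rate $V_k$, where
\[
b_k:=\frac1k+\frac1{n-k},\qquad V_k:=\frac1{k^2}\sum_{j\le k}s_j+\frac1{(n-k)^2}\sum_{j>k}s_j .
\]

\begin{lemma}\label{l:dom}
Suppose that each $\wp_p$ is a finite sum of exponentials. Let $w(S)$ be the least value of $\Re\lambda_{|S|}$ among the exponents occurring in $\Omega_S$. Choose $S$ minimizing $w(S)/(|S|(n-|S|))$, and write $k=|S|$, $w=w(S)$. Then:
\begin{enumerate}
\item[(a)] $w=2b_kF(S)/V_k$.
\item[(b)] Exponents with $\lambda_k=w$ occur in $\Omega_S$, and they satisfy $\Re\lambda_j>t_jw$ for $j\ne k$. The corresponding terms add up to $e^{-w\eta}h(x)$, with $h\ge0$ integrable.
\item[(c)] Let $k=n-1$. Consider the model with names $S$, variances $s_1,\dots,s_{n-1}$, name-based drifts $\gamma_i$, and rank-based drifts $g_j+ws_j/(n-1)$ up to a common constant. If it is stable, its invariant density is proportional to $h$.
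\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the density by $e^{w\eta}$ and let $\eta\to\infty$ with $x$ fixed. Up to a vanishing error, we obtain a trigonometric polynomial in $\eta$. It is nonnegative by almost periodicity, and it is nonzero for some $x$. Its mean $h(x)$ is therefore nonnegative and not identically zero. This mean collects exactly the terms with $\lambda_k=w$. By the choice of $S$,
\[
\Re\lambda_j\ge w\,\frac{j(n-j)}{k(n-k)}>t_jw\qquad(j\ne k),
\]
so $h$ is integrable. This proves (b).

The coefficients of $L$ in $\Omega_S$ do not depend on $\eta$; extend them to all real $\eta$. There
\[
L\big(e^{w\eta}\chi(x)\big)=e^{w\eta}(\tilde L\chi+E\chi),\qquad E:=\tfrac12V_kw^2-b_kF(S)w .
\]
Here $\tilde L$ is the generator of $x$ after the drift of $Y$ is increased by $w\,a_p\nabla\eta$.

The measure $e^{-w\eta}h(x)\,dx\,d\eta$ is a limit of averages of rescaled translates of $\nu$. So it annihilates $Lf$ for all smooth $f$ with compact support. Taking $f=e^{w\eta}\varphi(\eta)\chi(x)$ with $\int\varphi=1$ gives $\int(\tilde L\chi+E\chi)h\,dx=0$. Letting $\chi\to1$ gives $E=0$, which is (a). Now (c) follows from Proposition \ref{p:1}.
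\end{proof}

We claim that, for $n\ge4$, property (ii) passes from $(s_1,\dots,s_n)$ to $(s_1,\dots,s_{n-1})$. Let $(\tilde g,\tilde\gamma)$ be any stable drift for $m:=n-1$ stocks. For small $t>0$ put $w:=2b_mt/V_m$, and define
\[
g_j:=\tilde g_j-ws_j/m+c_t,\quad\gamma_j:=\tilde\gamma_j\quad(j\le m),\qquad
g_n:=M+t,\quad\gamma_n:=-M .
\]
The constant $c_t=O(t)$ is chosen so that $S^0:=\{1,\dots,m\}$ has $F(S^0)=t$. If $M$ is large, all the other values $F(S)$ stay bounded away from zero as $t\downarrow0$.

Lemma \ref{l:tail} gives $w(S^0)\le Ct$. By Lemma \ref{l:dom}(a), the minimizing set must then be $S^0$ for small $t$, and $w(S^0)=w$. By (c), the invariant density for $(\tilde g,\tilde\gamma)$ is proportional to $h$, a finite sum of exponentials in each chamber. This proves the claim.

The map $Y\mapsto-Y$ reverses the ranks, so (ii) also passes to $(s_2,\dots,s_n)$. By induction it holds for every three consecutive variances. It remains to prove that (ii) implies (i) when $n=3$.

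\subsection{Three stocks}
Scale time so that $s_2=1$. Suppose that (ii) holds and (i) fails. By Corollary \ref{c:int}, $\alpha=-\ell$ for an integer $\ell\ge1$; that is, $\delta_1+\delta_2=\pi-\ell\xi$.

\emph{The angles.} By \eqref{e:alpha} we have $\Delta<1$, so $\xi<\pi/4$. Since $\cot2\xi=(1-\Delta)/(2\sqrt\Delta)$ and $0<u,v<\Delta$, \eqref{e:angles} gives
\begin{equation}\label{e:between}
\xi<\delta_1,\delta_2<2\xi,\qquad\text{and hence}\qquad(\ell+2)\xi<\pi .
\end{equation}
Moreover, $\pi/\xi$ is not an integer. Otherwise $\xi\le\pi/5$, so $\tan\delta_j>2\tan\xi>\tan(3\xi/2)$. The integer $\pi/\xi-\ell=(\delta_1+\delta_2)/\xi$ would then lie strictly between $3$ and $4$.

\emph{The exponents.} Let $\zeta$ in \eqref{e:zeta} have drift $-\Delta\mu_p$ in chamber $p$. Identify a real exponent with the complex number $\lambda$ for which $\langle\lambda,z\rangle=\Re(\bar\lambda\zeta)$. Its two gap coordinates are positive multiples of $\Re(\lambda e^{-\ii\xi})$ and $\Re\lambda$. The equation $E_p=0$ becomes the circle $|\lambda-\mu_p|=|\mu_p|$. Following \cite{DM}, define
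\[
\lambda^{2j}(\mu,\phi):=\mu-e^{-2\ii(\phi+j\xi)}\mu,\qquad
\lambda^{2j-1}(\mu,\phi):=\mu-e^{2\ii(\phi+j\xi)}\bar\mu .
\]
We call the superscript the \emph{position} and $\phi$ the \emph{phase}.

The points $\lambda^{r-1}$ and $\lambda^r$ are exchanged by $T_1$ for even $r$, and by $T_2$ for odd $r$. We refer to this pair as \emph{step $r$}. Their common component along the corresponding wall is
\[
m_r(\mu,\phi)=\Re(\mu e^{-\ii\xi_r})-\Re\big(\mu e^{-\ii(2\phi+r\xi)}\big),
\]
where $\xi_r=0$ for even $r$ and $\xi_r=\xi$ for odd $r$.

On the circle, $(R\lambda)_1$ vanishes exactly at $0$ and $\lambda^{-1}(\mu,\delta_1)$. Likewise, $(R\lambda)_2$ vanishes exactly at $0$ and $\lambda^{2\ell+1}(\mu,\delta_1)$. By \eqref{e:between}, the points $0$ and $\lambda^r(\mu,\delta_1)$, $-3\le r\le2\ell+3$, are distinct as functions of $\mu$.

\emph{The drift.} For $\gamma=0$, the stable drifts correspond to an open sector of values of $\mu$. Fix $\mu=e^{\ii\theta}$ in it. We exclude finitely many $\theta$, so that the points just listed are distinct and $\sin(\theta-2\delta_1-r\xi)\ne0$ for the same $r$. A further finite set is excluded below, and the same exclusions are made for the model with reversed ranks.

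Now take $\gamma=t(1,0,-1)$ with $t\downarrow0$. Then $\mu_p=\mu+O(t)$. The differences $\mu_{p\tau_1}-\mu_p$ and $\mu_{p\tau_2}-\mu_p$ are nonzero real multiples of $te^{\ii\delta_1}$ and $te^{\ii(\xi-\delta_2)}$, and they do not depend on $\theta$.

Say that $(p,r,\phi)$ is \emph{present} if $\lambda^r(\mu_p,\phi)\in\Lambda_p$. All phases below are $\delta_1+O(t)$. At step $r$, on the wall $z_k=0$, the equations \eqref{e:wall} link four exponents. Two have phase $\phi$ in chamber $p$, and two have phase $\phi'$ in $p'=p\tau_k$, where $m_r(\mu_{p'},\phi')=m_r(\mu_p,\phi)$. Since $m_r$ is real-linear in $\mu$,
\begin{equation}\label{e:phase}
\phi'-\phi=\frac{m_r(\mu_{p'}-\mu_p,\delta_1)}{2\sin(\theta-2\delta_1-r\xi)}+O(t^2).
\end{equation}
Suppose that one of the two exponents in $p$ is present. Then \eqref{e:JT} and \eqref{e:wall} give two rules.
\begin{enumerate}
\item[(A)] One of the two exponents in $p'$ is present. Otherwise the two coefficients in $p$ would solve a nonsingular homogeneous system, because $J_{p,k}$ takes different values at the two exponents.
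\item[(B)] Let $\lambda$ in $p$ and $\lambda'$ in $p'$ be the exponents at the other position of the step. Then $\lambda$ or $\lambda'$ is present, unless $(R\lambda)_k+(R\lambda')_k=0$. Indeed, if both are absent, the other two have equal nonzero coefficients, and the second equation in \eqref{e:wall} gives this identity.
\end{enumerate}
For small $t$, the exception in (B) can arise only in moving from position $0$ to $-1$, or from $2\ell$ to $2\ell+1$. In these two cases it arises exactly when $\phi=\delta_1$. To see this, note that the nonzero root of $(R\lambda)_k$ on the circle is the same for $\mu_p$ and $\mu_{p\tau_k}$. So $\phi=\phi'=\delta_1$ solves the equation. Near $\delta_1$, its two terms are strictly monotone in $\phi$, in the same direction.

\emph{The end positions.} Every present triple at position $0$ or $2\ell$ has phase exactly $\delta_1$. Otherwise three applications of (B) produce a present triple at position $-3$ or $2\ell+3$. As $t\downarrow0$, its exponent tends to a nonzero real multiple of $\ii e^{\ii\beta}$, where $\beta=\delta_1-\xi$ or $\beta=2\xi-\delta_2$. By \eqref{e:between}, $0<\beta<\xi$. The two gap coordinates of this exponent then have opposite signs, contrary to Lemma \ref{l:wall}.

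\emph{Conclusion.} Apply Lemma \ref{l:dom}. Passing to a subsequence of $t$ and reversing the ranks if necessary, we may assume $k=2$. By (a), the exponent with gap coordinates $(w/2,w)$ solves $E_p=0$ in $\Omega_S$, so it is $\lambda^{-1}(\mu_p,\delta_1)$. By (b), the other exponent with $\lambda_2=w$ occurs for some $p$. Thus $(p,0,\delta_1)$ is present.

Apply (A) at step $1$. We have
\[
m_1\big(e^{\ii(\xi-\delta_2)},\delta_1\big)=2\sin\delta_1\,\sin(\delta_1+\delta_2)\ne0 ,
\]
so the new phase differs from $\delta_1$ by \eqref{e:phase}. The new triple therefore has position $1$, not $0$.

Now apply (B) at steps $2,\dots,2\ell$. Each step either keeps the chamber and the phase, or changes them according to \eqref{e:phase}. The final phase must be $\delta_1$. Hence
\begin{equation}\label{e:final}
\sum_{r=1}^{2\ell}\frac{c_r}{\sin(\theta-2\delta_1-r\xi)}=O(t),\qquad c_1\ne0,
\end{equation}
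where $(c_r)$ belongs to a finite set that depends on neither $\theta$ nor $t$.

For $2\le r\le2\ell$ we have $0<(r-1)\xi<2\pi$ and $(r-1)\xi\ne\pi$. So each of the finitely many possible sums in \eqref{e:final} has a pole at $\theta=2\delta_1+\xi$, and has only finitely many zeros modulo $2\pi$. If $\theta$ avoids all these zeros, \eqref{e:final} fails for small $t$. This contradiction completes the proof of Theorem \ref{th:3}. \qed

\begin{example}
For the variances $(1,3,1)$ we have $\alpha=-1$. If $\gamma=0$, the gap density is a sum of three exponentials for generic stable $g$, by \cite{DM}. Thus (iv) does not imply (i) when $n=3$. The proof above shows that, for generic $g$, the small name-based drift $t(1,0,-1)$ destroys the finite-sum form of the chamber densities.
\end{example}

\begin{remark}
We have not decided whether (iv) implies (i) for $n=4$ and $n=5$. The only possible exceptions are the profiles found in Section 5.1. Up to reversal of the ranks, these increase linearly through rank $n-1$ and have $\alpha_{n-2}\in\{-1,-2,\dots\}$. By Theorem \ref{th:3}, they satisfy neither (ii) nor (iii).
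\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:ball}}
This is the usual doubling argument for adjoint solutions; compare \cite{FS}. For $r\le1$ put $H:=(1-\|\cdot-y\|^2/(9r^2))_+$. For $m\ge3$,
\[
LH^m=mH^{m-2}\big(\tfrac12(m-1)\nabla H'a_p\nabla H+H\,LH\big).
\]
On $B_{3r}(y)$ we have $|LH|\le C/r^2$. On $B_{3r}(y)\setminus B_r(y)$ we have $\nabla H'a_p\nabla H\ge c/r^2$. Fix $m$ large. Then $LH^m\ge0$ outside $B_r(y)$, $LH^m\ge c'/r^2$ on $B_{2r}(y)\setminus B_r(y)$, and $LH^m\ge-C'/r^2$ on $B_r(y)$.

Integration against $\nu$ gives $\nu(B_{2r}(y))\le C''\nu(B_r(y))$ for all $y$ and all $r\le1$. It follows that $\nu$ has full support. Iterating the inequality gives the lemma. \qed

\subsection{Proof of Lemma \ref{l:tail}}
Let $k=|S|$, and define $\eta$ and $x$ as in Section 5.2. Put $U:=\eta-2(M^2+\|x\|^2)^{1/2}$. Then $\{U>0\}\subset\Omega_S$, and $U\le z_k$ there.

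Let $b$ be the drift of $Y$. In $\Omega_S$ we have $\langle b,\nabla\eta\rangle\ge-2F(S)$. Summation by parts gives
\[
\langle x,b\rangle=-\sum_jF(S_j)\big(x_{p(j)}-x_{p(j+1)}\big)\le2F(S)\|x\| ,
\]
because the terms with $j\ne k$ are nonpositive. Hence $LU\ge-6F(S)-C_1/M$ on $\{U>0\}$. Since $\nabla\eta$ is orthogonal to $x$, we also have $\nabla U'a_p\nabla U\ge c>0$. The constants $c$ and $C_1$ depend only on the covariances.

Let $\psi(t):=e^{\theta t}-1-\theta t$ for $t\ge0$, and $\psi(t):=0$ for $t<0$. Then $\psi''\ge\theta\psi'\ge0$. On $\{U>0\}$,
\[
L\psi(U)\ge\psi''(U)\Big(\frac c2-\frac{6F(S)+C_1/M}\theta\Big),
\]
and this is positive if $\theta>12F(S)/c$ and $M$ is large. Elsewhere $L\psi(U)=0$ almost everywhere.

If $e^{\theta z_k}$ were integrable on $\Omega_S$, then $\psi(U)$ and its first two derivatives would be integrable. We would get $\int L\psi(U)\,d\nu=0$, which is impossible since $\nu$ has full support. \qed

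\subsection{Proof of Lemma \ref{l:wall}}
A finite sum of exponentials in one variable is integrable on $[0,\infty)$ only if all its rates have positive real part. Fixing the other coordinates generically gives $\Re\lambda_k>0$. Test functions supported inside chamber $p$ give $\sum_\lambda c_{p,\lambda}E_p(\lambda)e^{-\langle\lambda,z\rangle}=0$. Hence $E_p(\lambda)=0$ for each $\lambda\in\Lambda_p$.

Now let $f$ be supported near an interior point of the wall $z_k=0$. Integration by parts gives
\[
\int_{\{z_k>0\}}e^{-\langle\lambda,z\rangle}Lf\,dz
=-\int_{\{z_k=0\}}e^{-\langle\lambda,z\rangle}\Big(\tfrac12(A\nabla f)_k+\big(\tfrac12A\lambda-2RF_p\big)_kf\Big).
\]
The operator $(A\nabla)_k-A_{kk}D_k$ is tangential to the wall. Integrating it by parts along the wall turns the right side into
\[
-A_{kk}\int_{\{z_k=0\}}e^{-\langle\lambda,z\rangle}\Big(\tfrac12D_kf+J_{p,k}(\lambda)f\Big).
\]
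Add the contributions of the two chambers. The derivative $D_kf$ has opposite signs in them, and the values of $f$ and $D_kf$ on the wall can be prescribed independently. So the coefficients of both must vanish. Linear independence of the exponentials on the wall gives \eqref{e:wall}. \qed

\end{document}
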